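\documentclass[11pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\Br}{\mathcal B}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\inte}{\operatorname{int}}

\title{Brunnian spanning disks for unlinks:\\ splitting theorems and topological isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
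For every $m\ge2$, the $m$-component unlink in $S^4$ bounds an infinite-rank group of Brunnian collections of $3$-disks, no two of which are even topologically isotopic. Infinitely many such collections exist in every $S^n$ with $n\geq4$. Both facts come from a splitting theorem: apart from a Schoenflies summand, each group of Brunnian collections with fewer components splits off infinitely many times.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $U_m=K_1\sqcup\dots\sqcup K_m\subset S^n$ be the codimension two unlink, where $n\ge4$; the main case is $n=4$. A \emph{collection of spanning disks} consists of disjoint smooth $(n-1)$-disks $D=(D_1,\dots,D_m)$ with $\partial D_i=K_i$. We fix a standard collection $\Delta$ and always arrange that $D$ agrees with $\Delta$ near $U_m$. We call $D$ \textbf{Brunnian} if deleting any one disk, together with its boundary, leaves a collection isotopic to the standard one. In particular we count $\Delta$ as Brunnian.

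Isotopies are ambient, and are smooth or topological according as $\Cat=\Diff$ or $\Top$. An isotopy is \emph{rel boundary} if it fixes $U_m$ pointwise, and \emph{rel collar} if it fixes a neighbourhood of $U_m$ pointwise. Topological isotopy rel boundary is the weakest of these four relations.

In $S^4$, Budney and Gabai \cite{BG1} found infinitely many smooth isotopy classes of spanning disks for $m=1$. Niu \cite{Niu} found infinitely many smooth classes of Brunnian collections for $m=2$, and Kim, Nahm and Tatsuoka \cite{KNT} independently did so for every $m\ge2$. Both papers separate their examples using versions of the smooth $W_3$ invariant. That invariant is additive, so infinite rank in the smooth category is implicit in their arguments.

Here we study the group formed by such collections. Join $K_1$ to each other $K_j$ by an arc $\alpha_j$, with the arcs disjoint and their interiors missing $\Delta$. Removing a neighbourhood of $U_m\cup\bigcup_j\alpha_j$ leaves
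$$X_m=\natural_m S^1\times D^{n-1}.$$
Let $\T_m=\T_m^{\Cat}$ be the set of collections $\Phi(\Delta)$, for $\Phi\in\Diff_\partial(X_m)$, modulo $\Cat$ isotopy rel collar. Let $\Br_m\subset\T_m$ consist of the Brunnian classes.

This definition loses little. Intersecting loops with a collection identifies $\pi_1(S^n\setminus U_m)$ with the free group $F_m$. Call $D$ \emph{homotopically standard} if the identifications given by $D$ and $\Delta$ differ by an inner automorphism. This is automatic for $m\le2$. By Proposition~\ref{prop:standard}, $\T_m^{\Diff}$ is exactly the set of homotopically standard collections modulo smooth isotopy rel boundary.

Our results are as follows.

\begin{theoremL}\label{thm:A}
Let $n\ge4$ and $\Cat=\Diff$ or $\Top$. Each $\T_m$ is an abelian group with $\Br_m$ as a subgroup, and the following hold.
\begin{enumerate}
\item We have $\T_m\cong\bigoplus_{\emptyset\ne S\subset\{1,\dots,m\}}\Br_{|S|}$. Moreover $\T_1=\Br_1=\Lo\oplus\Br_1^\circ$, where $\Lo$ consists of the local disks of Section~\ref{sec:cover}, and $\Lo^{\Top}=0$.
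\item Put $\Br_r^\circ=\Br_r$ for $r\ge2$. For all $1\le r<m$, the group $\Br_m$ has a direct summand isomorphic to $\bigoplus_{k\ge1}\Br_r^\circ$.
\item For $m\ge2$ there is an abstract isomorphism $\T_m\cong\Br_m\oplus\Lo^m$. In particular $\T_m^{\Top}\cong\Br_m^{\Top}$.
\item For every $r\ge2$, every class in $\Br_r$ is obtained from some Brunnian pair $(D_1,D_2)$ by taking $r$ consecutive lifts of $D_1$ to the universal cover $\R^n$ of $S^n\setminus K_2$.
\end{enumerate}
\end{theoremL}

\begin{theoremL}\label{thm:B}
For all $n\ge4$ and $m\ge2$, the unlink $U_m\subset S^n$ bounds infinitely many homotopically standard, smoothly Brunnian collections, no two of which are topologically isotopic rel boundary. For $n=4$ they can be chosen to form a subgroup $\bigoplus_{k\ge1}\Z$ of $\Br_m^{\Diff}$.
\end{theoremL}

The hypothesis $m\ge2$ is necessary. Every smooth spanning disk of the unknot, including those of \cite{BG1}, is topologically standard rel boundary (Proposition~\ref{prop:top}). The next theorem shows that the Brunnian condition cannot be strengthened by retaining the boundaries of the deleted disks.

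\begin{theoremL}\label{thm:C}
In either category, a class in $\T_m$ is determined by the classes of its individual disks under isotopy rel a collar of the whole link $U_m$. In a non-zero class of $\Br_m$, no disk is standard in this sense.
\end{theoremL}

Theorems~\ref{thm:A} and~\ref{thm:C} use no isotopy invariant. Theorem~\ref{thm:B} needs one topologically non-trivial diffeomorphism of $S^1\times D^{n-1}$, which we take from \cite{BG2,Hat,HW}.

Several ingredients come from earlier work. The group structure for $m=1$ and its relation to the Schoenflies problem are due to Budney and Gabai \cite{BG1}. The passage from the link exterior to $X_2$ appears in \cite{Niu}. In \cite{KNT}, a diffeomorphism of $S^1\times D^3$ is implanted along a circle linking two components and cancelled along their meridians, and more components are reached by Bing doubling and branched covers; see also \cite{Tat}. Our maps $b_k$ are modelled on those constructions. Our covering operations are a version of covering link calculus \cite{CK}. The new point is that passing to the infinite cyclic cover gives \emph{left inverses} to these constructions, on whole groups and in both categories.

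\begin{remark}
We do not compute $\Br_m$. Parts (2) and (4) of Theorem~\ref{thm:A} suggest that its isomorphism type may be independent of $m\ge2$, but we have not proved this. Nor do we decide whether $\Br_m^{\Diff}\to\Br_m^{\Top}$ is injective.
\end{remark}

Section~\ref{sec:setup} constructs the group structure and the satellite homomorphisms, and Section~\ref{sec:cover} constructs the covering homomorphisms. Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C} prove the three theorems.

\section{From spanning disks to diffeomorphisms of $1$-handlebodies}\label{sec:setup}

A \emph{collection} in an oriented smooth manifold $\Sigma\cong S^n$ is a smooth embedding $\Delta$ of $m$ ordered copies of $D^{n-1}$. We compare collections as maps. Comparing their images instead gives the same relation in $\Top$, by the Alexander trick, and in $\Diff$ for $n=4$, because $\pi_0\Diff_\partial(D^3)=0$ \cite{Cerf}. By the disc theorem, any two collections with $m$ components are related by an orientation-preserving diffeomorphism.

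Write $N(\Delta)=\Sigma\setminus\partial\Delta$. The space $\Sigma\setminus\Delta$ is simply connected. So for any base point off $\Delta$, reading signed intersections with the disks identifies $\pi_1N(\Delta)$ with $F_m=\langle x_1,\dots,x_m\rangle$.

We use isotopy extension in the following form, valid in both categories (for $\Top$ see \cite[Corollary 1.2]{EK}). If $h_t$ is an isotopy of a manifold without boundary, $h_0=\mathrm{id}$, and $C$ is compact, then some compactly supported isotopy starting at the identity agrees with $h_t$ on $C$.

Put $A_r=\pi_0\Diff_\partial(X_r)$. This group is abelian: $X_r$ is the product of a planar surface with $D^{n-2}$, so two diffeomorphisms can be isotoped to have disjoint supports. Give $X_r$ and $N(\Delta)$ the orientations and spin structures of the spheres containing them. Call an embedding \emph{spin} if it preserves both.

\begin{lemma}\label{lem:spin}
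Let $M$ be a connected spin $n$-manifold. Every homomorphism $F_r\to\pi_1M$ is induced by a spin embedding $X_r\to\inte M$, which is unique up to isotopy.
\end{lemma}
\begin{proof}
The manifold $X_r$ is a thickening of a graph. Since $n\ge4$, maps of graphs can be perturbed to embeddings and homotopies to isotopies. The remaining choice is a framing in $\pi_1SO(n-1)=\Z/2$ on each $1$-handle, and the spin condition determines it.
\end{proof}

Extension by the identity along such embeddings assigns to each $\varphi\colon F_r\to F_m$ a homomorphism $\varphi_*\colon A_r\to A_m$, with $(\psi\varphi)_*=\psi_*\varphi_*$. When $r=1$ and $\varphi(x_1)=w$, we write $w_*$.

The spin embedding $X_m\to N(\Delta)$ inducing the identity of $F_m$ makes $A_m$ act on $\Cat$ isotopy classes rel collar. The orbit of $\Delta$ is $\T_m$. It is therefore an abelian group, namely $A_m$ modulo the stabiliser. We write $[a]\in\T_m$ for the image of $a\in A_m$. Lemma~\ref{lem:spin} has two consequences that we use throughout.
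\begin{itemize}
\item Implanting $a\in A_r$ along any spin embedding $X_r\to N(\Delta)$ that induces $\varphi$, and applying the result to $\Delta$, gives $[\varphi_*a]$. This is zero if $\varphi$ is trivial, since the embedding may then miss $\Delta$.
\item An orientation-preserving diffeomorphism $(\Sigma,\Delta)\to(\Sigma',\Delta')$ carries $[a]$ to $[a]$. Hence the group built from any pair $(\Sigma,\Delta)$ is \emph{canonically} $\T_m$.
\end{itemize}

\begin{proposition}\label{prop:standard}
The set $\T_m^{\Diff}$ is in natural bijection with the set of homotopically standard collections modulo smooth isotopy rel boundary. For $m\le2$, every collection is homotopically standard.
\end{proposition}
\begin{proof}
Thicken $D$ and $\Delta$ to embeddings of $n$-balls that agree near $U_m$. The disc theorem gives a diffeomorphism $\Phi$, equal to the identity near $U_m$, with $\Phi\circ\Delta=D$. The collection $D$ is homotopically standard exactly when $\Phi$ induces an inner automorphism of $F_m$. Now $\Phi$ acts trivially on $H_1$, so this holds for $m\le2$ by Nielsen's theorem $\mathrm{Out}(F_2)\cong GL_2(\Z)$. It also holds when $\Phi$ is supported in $X_m$, because $\pi_1\partial X_m\to\pi_1X_m$ is onto.

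Let $\rho_i$ be the twist supported in a thin shell around $K_i$ that rotates the normal circles through an angle increasing from $0$ to $2\pi$. It is isotopic to the identity rel boundary.

\emph{Surjectivity.} For $m=1$, any $\Phi$ is supported in the exterior $X_1$ of a thin neighbourhood of $K_1$. Let $m\ge2$, and base $\pi_1$ very close to $K_1$. Suppose $\Phi$ induces an inner automorphism. It fixes $x_1$, so it is conjugation by a power of $x_1$. After composing $\Phi$ with a power of $\rho_1$, it is the identity.

The loop formed by $\Phi(\alpha_j)$ and $\alpha_j$ now commutes with $x_j$, so it is a power of $x_j$. After composing with powers of the $\rho_j$ for $j\ge2$, each $\Phi(\alpha_j)$ is homotopic to $\alpha_j$ rel ends. By general position we can isotope $\Phi$ rel collar to fix these arcs.

The normal framing of $\alpha_j$ may change by the non-zero element of $\pi_1SO(n-1)$. If so, precompose $\Phi$ with the sphere twist along the boundary of a thin regular neighbourhood of $\Delta_j$. This twist fixes $\Delta$, and its sphere meets $\alpha_j$ once and misses the other arcs. Now $\Phi$ can be isotoped rel collar to be supported in $X_m$.

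\emph{Injectivity.} By the group action, it suffices to treat a collection $D=\Phi(\Delta)$, with $\Phi$ supported in $X_m$, that is smoothly isotopic to $\Delta$ rel boundary. During the isotopy, the inward normal of the $i$th disk traces a loop in $\mathrm{Map}(S^{n-2},S^1)$. This space has fundamental group $\Z$. Passing to inward normals is a fibration on the space of collections with boundary $U_m$, and its fibre is equivalent to the space of collections standard near $U_m$. Hence $D$ is isotopic rel collar to $\rho_1^{k_1}\cdots\rho_m^{k_m}(\Delta)$ for some integers $k_i$.

If $m\ge2$, take an arc $\alpha_j$ with an end on $K_i$. Its interior misses $D_i$ and has intersection number $\pm k_i$ with $\rho_i^{k_i}(\Delta_i)$. So $k_i=0$. If $m=1$, then on the exterior $(\R/\Z)\times D^{n-1}$ the twist has the form $(\theta,y)\mapsto(\theta+\lambda(y),y)$, with $\lambda$ real-valued and zero near the boundary. Scaling $\lambda$ to zero isotopes it to the identity rel collar.
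\end{proof}

For $S\subset\{1,\dots,m\}$, let $F_S=\langle x_j: j\in S\rangle$.

\begin{lemma}[Satellites]\label{lem:sat}
Suppose $\varphi\colon F_r\to F_m$ satisfies $\varphi(x_i)\in F_{S_i}$ for pairwise disjoint, possibly empty, sets $S_1,\dots,S_r$. Then $\varphi_*$ descends to a homomorphism $\T_r\to\T_m$ in either category.
\end{lemma}
\begin{proof}
Enlarge the $S_i$ so that they cover $\{1,\dots,m\}$. Let $\Delta$ have $r$ components, with disjoint regular neighbourhoods $B_1,\dots,B_r$. In the same sphere $\Sigma$, choose an $m$-component collection $\Delta'$ with $\Delta'_j\subset\inte B_i$ for $j\in S_i$. Put $W=\Sigma\setminus\bigcup_i\inte B_i$.

Suppose $[a]=0$. Then $a$ is $\Cat$ isotopic rel collar to an automorphism $\Psi$ that fixes $\Delta$ pointwise. By uniqueness of collars (for $\Top$ see \cite[Essay I, Appendix A]{KS}), we may assume $\Psi$ fixes a neighbourhood of $\Delta$. Expanding that neighbourhood, we may assume $\Psi$ is supported in $W$. Choose a tubular neighbourhood $\nu$ of $\partial\Delta$ so thin that $X_r$ and the whole isotopy are supported in $Y=\Sigma\setminus\nu$.

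Let $\nu_i$ be the $i$th component of $\nu$. The manifold $\Sigma\setminus\nu_i\cong X_1$ contains the ball $Q_i=\Sigma\setminus\inte B_i$. Choose a spin embedding
$$g_i\colon\Sigma\setminus\nu_i\longrightarrow\Sigma\setminus\bigcup_{j\in S_i}\partial\Delta'_j$$
that fixes a base point in $Q_i$ and sends $x_i$ to $\varphi(x_i)$. By the disc theorem, an isotopy fixing the base point makes $g_i$ the identity on $Q_i$. Then $g_i$ maps $B_i\setminus\nu_i$ into $B_i$.

These restrictions and the identity of $W$ glue to a spin embedding $g\colon Y\to N(\Delta')$ inducing $\varphi$. Transporting our isotopy by $g$ shows that $\varphi_*a$ is isotopic rel collar to an automorphism supported in $W$. That automorphism fixes $\Delta'$, so $[\varphi_*a]=0$.
\end{proof}

Let $e_i$ be the endomorphism of $A_m$, or of $\T_m$, induced by killing $x_i$ and fixing the other generators. The $e_i$ are commuting idempotents, and $e_1\cdots e_m=0$ on $\T_m$.

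The projection $F_m\to F_S$ induces the map that retains only the disks indexed by $S$, because the inclusion of link complements is spin. The inclusion $F_S\to F_m$ induces a section of this map. So $e_iD=0$ exactly when deleting $D_i$ leaves a standard collection. Therefore
$$\Br_m=\bigcap_i\ker e_i=\pr(\T_m),\qquad\text{where}\quad\pr=\prod_{i=1}^m(1-e_i).$$
Splitting $\T_m$ by the commuting idempotents gives
\begin{equation}\label{eq:split}
\T_m=\bigoplus_{S\ne\emptyset}\Bigl(\prod_{i\in S}(1-e_i)\prod_{i\notin S}e_i\Bigr)\T_m\cong\bigoplus_{S\neq\emptyset}\Br_{|S|}.
\end{equation}

Call $a\in A_r$ \emph{Brunnian} if $e_ia=0$ for all $i$. Applying $\pr$ in $A_r$ shows that every class in $\Br_r$ has such a representative. Functoriality gives two rules.
\begin{itemize}
\item[(R1)] If $a$ is Brunnian and $\varphi$ kills some generator, then $\varphi_*a=0$.
\item[(R2)] If the image of $\varphi$ lies in $F_S$ for a proper subset $S$, then $\pr[\varphi_*a]=0$ for every $a$.
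\end{itemize}

\section{Covering collections and local disks}\label{sec:cover}

Let $m\ge2$. Identify $S^n\setminus K_m$ with $(\R/\Z)\times\R^{n-1}$ so that $\inte\Delta_m=\{\frac12\}\times\R^{n-1}$, positively co-oriented. Its universal cover is $\R^n$, which we regard as a subset of the sphere $\R^n\cup\{\infty\}$.

For $i<m$ and $k\in\Z$, let $\Delta_i^k$ be the lift of $\Delta_i$ lying in $(k-\frac12,k+\frac12)\times\R^{n-1}$. For a collection $D$, let $D_i^k$ be the lift of $D_i$ with the same boundary as $\Delta_i^k$. Given a list $P=((i_1,k_1),\dots,(i_r,k_r))$ of distinct pairs, define
$$\tau_P(D)=(D_{i_1}^{k_1},\dots,D_{i_r}^{k_r}),$$
and take $\Delta^P=\tau_P(\Delta)$ as the standard collection in $\R^n\cup\{\infty\}$. An isotopy rel collar lifts to $\R^n$ and can be cut off near $\infty$. So $\tau_P$ respects $\Cat$ isotopy rel collar.

The kernel $\widetilde F\subset F_m$ of the exponent sum of $x_m$ is free on the elements $y_{i,k}=x_m^kx_ix_m^{-k}$, for $i<m$ and $k\in\Z$. Let $t$ be its automorphism $y_{i,k}\mapsto y_{i,k+1}$. Let $q_P\colon\widetilde F\to F_r$ send $y_{i_s,k_s}$ to $x_s$ and kill all other basis elements.

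\begin{lemma}\label{lem:cover}
In either category, the following hold.
\begin{enumerate}
\item The operation $\tau_P$ is a homomorphism $\T_m\to\T_r$.
\item For $\varphi\colon F_s\to\widetilde F\subset F_m$ and $a\in A_s$,
$$\tau_P[\varphi_*a]=\sum_{j\in\Z}[(q_Pt^j\varphi)_*a].$$
\item Let $P_l$ be a list in which one entry is $(1,l)$ and the others do not depend on $l$. For each $D\in\T_m$, the class $\tau_{P_l}(D)$ is independent of $l$ once $l$ is sufficiently large.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\Sigma_d\cong S^n$ be the $d$-fold cyclic cover branched along $K_m$, with $d$ so large that $\Delta^P$ embeds in it. The preimage $\widetilde X$ of $X_m$ is a $1$-handlebody. We identify it with some $X_s$ so that its inclusion in $\Sigma_d$ is spin.

A diffeomorphism of $X_m$ rel boundary acts trivially on $\pi_1$, so it has a unique lift to $\widetilde X$ rel boundary. Lifting, and then applying the lift to $\Delta^P\subset\Sigma_d$, defines a homomorphism $\tau^{(d)}\colon A_m\to\T_r$.

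Now fix representatives of $a$, $b$ and $a+b$. The $P$-lifts to $\R^n$ of the three resulting collections, together with $\Delta^P$, lie in a round ball. For large $d$ this ball embeds in $\Sigma_d$ under the covering map. By the disc theorem, the embedding extends to a diffeomorphism $\R^n\cup\{\infty\}\to\Sigma_d$. Hence $\tau_P$ takes values in $\T_r$ and agrees with $\tau^{(d)}$ on these three elements. So it is additive.

(2) A spin embedding $X_s\to N(\Delta)$ inducing $\varphi$ has disjoint lifts to $\R^n$, indexed by $j\in\Z$. They are spin, because $\R^n$ has only one spin structure. The $j$th lift induces $q_Pt^j\varphi$ in the complement of $\partial\Delta^P$. The implanted diffeomorphism lifts to the product of the implantations along these lifts. Only finitely many of them meet $\Delta^P$, and the others contribute zero. This gives the formula.

(3) For large $l$, the set $D_1^l\cup\Delta_1^l$ lies far to the right of the other chosen lifts of $D$ and $\Delta$. So there is a compactly supported diffeomorphism of $\R^n$ that translates this set by $1$ and fixes those other lifts. It carries $(\Delta^{P_l},\tau_{P_l}D)$ to $(\Delta^{P_{l+1}},\tau_{P_{l+1}}D)$. The two classes therefore agree under the canonical identifications with $\T_r$.
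\end{proof}

We need one computation that (2) does not cover. For $m=2$, put $\omega=\tau_{((1,0))}\colon\T_2\to\T_1$, and define
$$\sigma=\omega\circ(x_1x_2)_*\colon\T_1\to\T_1.$$
This is a homomorphism by Lemmas~\ref{lem:sat} and~\ref{lem:cover}.

Write $X_1=(\R/\Z)\times D^{n-1}$, with the standard disk meeting it in $\{0\}\times D^{n-1}$. A class in $\T_1$ is \emph{local} if it is represented by a disk in $X_1$ that misses $\{\frac12\}\times D^{n-1}$. Let $\Lo$ be the set of local classes. A local disk lies in an $n$-ball, and for $n=4$ these disks are the ones relevant to the smooth Schoenflies problem; compare \cite{BG1}.

\begin{lemma}\label{lem:sigma}
The map $\sigma$ is idempotent with image $\Lo$. Moreover $\Lo^{\Top}=0$.
\end{lemma}
\begin{proof}
Represent $x_1x_2$ by a spin tube $X_1\subset N(\Delta)$ that meets $\Delta_1$ only in $\{0\}\times D^{n-1}$ and $\Delta_2$ only in $\{\frac12\}\times D^{n-1}$. Its preimage in $\R^n$ is a single tube $\R\times D^{n-1}$, which meets $\Delta_1^0$ only in $\{0\}\times D^{n-1}$.

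Given $f\in\Diff_\partial(X_1)$, let $E$ be the lift of $f(\{0\}\times D^{n-1})$ with boundary $\{0\}\times S^{n-2}$. It lies in $(-R,R)\times D^{n-1}$ for some $R$. The class $\sigma[f]$ is obtained from $\Delta_1^0$ by replacing the middle slice of the cylinder $[-R,R]\times D^{n-1}$ with $E$.

By the disc theorem in $\Delta_1^0$ and uniqueness of bicollars, any two embedded cylinders that meet $\Delta_1^0$ exactly in their middle slices, with matching orientations, are isotopic through such cylinders. Hence $\sigma[f]$ is represented by $E$, compressed in the $\R$ direction into $(-\frac12,\frac12)\times D^{n-1}\subset X_1$. This disk is local. The description depends only on the disk $f(\{0\}\times D^{n-1})$, and if that disk is already local then no compression is needed. So $\sigma$ is a retraction onto $\Lo$.

By Brown's Schoenflies theorem \cite{Brown}, a local disk cuts the ball $[-\frac12,\frac12]\times D^{n-1}$ into two topological balls. Coning gives a homeomorphism of this ball, rel boundary, that takes the standard disk to the given one. The Alexander trick isotopes it to the identity. Thus $\Lo^{\Top}=0$.
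\end{proof}

We set $\Br_1^\circ=\ker\sigma$, so that $\T_1=\Lo\oplus\Br_1^\circ$.

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Part (1) follows from \eqref{eq:split} and Lemma~\ref{lem:sigma}. The main step for the remaining parts is the following.

\begin{proposition}\label{prop:main}
For $m\ge2$ there are homomorphisms $b_k\colon\Br_{m-1}\to\Br_m$, for $k\ge1$, that commute with passage from $\Diff$ to $\Top$ and for which
$$\sum_k b_k\colon\bigoplus_{k\ge1}\Br_{m-1}^\circ\longrightarrow\Br_m$$
is split injective in both categories.
\end{proposition}
\begin{proof}
We construct homomorphisms $c_l\colon\Br_m\to\Br_{m-1}^\circ$, for $l\ge1$, such that $c_lb_k=\delta_{kl}\,\mathrm{id}$ on $\Br_{m-1}^\circ$.

\emph{The case $m\ge3$.} For $k\ge0$, define $\varphi_k\colon F_{m-1}\to F_m$ by
$$\varphi_k(x_1)=y_{1,k},\qquad\varphi_k(x_i)=y_{i,0}=x_i\quad(2\le i<m).$$
Lemma~\ref{lem:sat} applies with $S_1=\{1,m\}$ and $S_i=\{i\}$. For $k\geq1$ put $b_k=\pr\circ(\varphi_k)_*$.

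Let $a\in A_{m-1}$ be Brunnian. By (R1), $e_i(\varphi_k)_*a=0$ for $i<m$. Also $e_m(\varphi_k)_*=(\varphi_0)_*$. Hence
$$b_k[a]=[(\varphi_k)_*a]-[(\varphi_0)_*a].$$

Take $P_l=((1,l),(2,0),\dots,(m-1,0))$. The homomorphism $q_{P_l}t^j\varphi_k$ kills $x_2$ unless $j=0$, and it kills $x_1$ unless $j+k=l$. When $j=0$ and $k=l$, it is the identity. Lemma~\ref{lem:cover}(2) and (R1) give
$$\tau_{P_l}[(\varphi_k)_*a]=\delta_{kl}[a]\qquad(k\ge0,\ l\ge1).$$
So we may take $c_l=\pr\circ\tau_{P_l}$.

\emph{The case $m=2$.} For $k\ge0$, let $w_k=y_{1,0}y_{1,k}=x_1x_2^kx_1x_2^{-k}$. For $k\ge1$ put $b_k=\pr\circ(w_k)_*$. Killing $x_1$ kills $w_k$, and killing $x_2$ turns $w_k$ into $w_0$. Thus
$$b_k[f]=[(w_k)_*f]-[(w_0)_*f].$$

Take $P_l=((1,0),(1,l))$. For $k\ge0$ and $l\ge1$, the word $q_{P_l}(y_{1,j}y_{1,j+k})$ involves both generators only when $j=0$ and $k=l$. In that case it equals $x_1x_2$. Lemma~\ref{lem:cover}(2) and (R2) give
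\begin{align*}
\pr\,\tau_{P_l}b_k[f]&=\delta_{kl}\,\pr[(x_1x_2)_*f]\\
&=\delta_{kl}\bigl([(x_1x_2)_*f]-[(x_1)_*f]-[(x_2)_*f]\bigr).
\end{align*}

Now apply $\omega$ to the three terms. The first becomes $\sigma[f]$. The second becomes $[f]$, by Lemma~\ref{lem:cover}(2). The third becomes zero, since a tube representing $x_2$ may be taken disjoint from $\Delta_1$. Therefore
$$\omega\,\pr\,\tau_{P_l}b_k=\delta_{kl}(\sigma-1).$$
As $\sigma$ is idempotent, we may take $c_l=(\sigma-1)\,\omega\,\pr\,\tau_{P_l}$.

\emph{The splitting.} In both cases, Lemma~\ref{lem:cover}(3) shows that the sequence $c_l(D)$ is eventually constant for each $D$. Its eventual value $c_\infty(D)$ is additive in $D$, and $c_\infty b_k=0$ for every $k$. Hence
$$D\longmapsto\bigl(c_l(D)-c_\infty(D)\bigr)_{l\ge1}$$
takes values in the direct sum and is a left inverse of $\sum_kb_k$.
\end{proof}

\begin{proof}[Proof of parts (2)--(4)]
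Part (2) follows from Proposition~\ref{prop:main} by induction on $m$.

By (2), $\Br_m\oplus\Br_r^\circ\cong\Br_m$ whenever $r<m$. By (1),
$$\T_m\cong\Br_m\oplus\Lo^m\oplus\bigoplus_{r=1}^{m-1}(\Br_r^\circ)^{\binom mr}.$$
Absorbing the last summands into $\Br_m$ proves (3).

For (4), represent the given class by a Brunnian element $a\in A_r$. Define $\varphi\colon F_r\to F_2$ by
$$\varphi(x_i)=y_{1,i}\,y_{1,2ri}^{-1}.$$
Killing either generator of $F_2$ makes $\varphi$ trivial, so $[\varphi_*a]\in\Br_2$. Take $P=((1,1),\dots,(1,r))$. Then $q_P\varphi$ is the identity. We claim that $q_Pt^j\varphi$ kills a generator for every $j\ne0$.

If $0<|j|<r$, then $2ri+j>r$ for all $i$, and one of $1+j$ and $r+j$ lies outside $[1,r]$. So $x_1$ or $x_r$ is killed. If $|j|\ge r$, then no $i+j$ lies in $[1,r]$, and at most one $2ri+j$ does. Since $r\ge2$, some generator is killed.

Lemma~\ref{lem:cover}(2) and (R1) now give $\tau_P[\varphi_*a]=[a]$.
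\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

We first compare topological isotopy rel collar with topological isotopy rel boundary. In the next lemma, homotopies of paths are stationary near the initial point and at the final point, and otherwise avoid $\partial\Delta$.

\begin{lemma}\label{lem:ball}
Let $u_t$ be a $\Cat$ isotopy rel collar with $u_0=\mathrm{id}$, and put $E=u_1\circ\Delta$. Let $Q$ be a smooth $n$-ball disjoint from $\Delta\cup E$. Let $\alpha$ be a path from $\partial\Delta$ to a point $p\in\inte Q$ that otherwise misses $\Delta$. Suppose $\alpha$ is homotopic to a path that misses $E$ apart from its initial point. Then there is a $\Cat$ isotopy rel collar from $\Delta$ to $E$ that fixes $Q$ pointwise.
\end{lemma}
\begin{proof}
Following $u_t$ by an isotopy supported off $E$, we arrange $u_1(p)=p$. The path $u_1(\alpha)$ misses $E$, and $\Sigma\setminus E$ is simply connected. So the hypothesis implies that $u_1(\alpha)$ is homotopic to $\alpha$. It is also homotopic to $\alpha$ followed by the loop $t\mapsto u_t(p)$. Hence this loop is null-homotopic in $N(\Delta)$.

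Evaluation at $p$ is a fibration from the group of compactly supported automorphisms of $N(\Delta)$ to $N(\Delta)$. We can therefore deform $u_t$, keeping $u_0$ and $u_1$, so that it fixes $p$ for all $t$.

Apply isotopy extension in $\Sigma\setminus\{p\}$ to a compact neighbourhood of $\Delta$. This gives an isotopy rel collar from $\Delta$ to $E$ that fixes a neighbourhood of $p$. Finally, conjugate it by a diffeomorphism that is supported off $\Delta\cup E$ and shrinks $Q$ into this neighbourhood.
\end{proof}

\begin{proposition}\label{prop:top}
A class in $\T_m^{\Top}$ is topologically standard rel boundary if and only if its components in \eqref{eq:split} vanish for all $S$ with $|S|\ge2$. In particular, every class in $\T_1^{\Top}$ is topologically standard rel boundary. For $m\ge2$, distinct classes in $\Br_m^{\Top}$ are not topologically isotopic rel boundary.
\end{proposition}
\begin{proof}
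A diffeomorphism $(x_i)_*f$ can be supported near a small meridian of $K_i$, inside a round ball that meets $U_m$ in a linear disk through its centre. The Alexander isotopy of this ball fixes that disk pointwise. So the components with $|S|=1$ do not affect the topological class rel boundary. This proves the ``if'' direction and the case $m=1$.

For the converse, let $m\ge2$ and subtract those components. We are left with $D=\Phi(\Delta)$, where $\Phi$ is supported in $X_m$ and each $D_i$ alone is zero in $\T_1^{\Top}$. Suppose $h_t$ is a topological isotopy rel boundary from $\Delta$ to $D$. We must show that $D=0$ in $\T_m^{\Top}$.

Choose disjoint regular neighbourhoods $B_i$ of the $\Delta_i$, and closed tubular neighbourhoods $V_i\subset\inte B_i$ of the $K_i$. Let $C=S^n\setminus\bigcup_i\inte V_i$. Isotopy extension in $N(\Delta)$ gives an isotopy $g_t$ rel collar that agrees with $h_t$ on $C$. The homeomorphism $g_1^{-1}h_1$ fixes $C$ pointwise and preserves each $V_i$. Hence $E=g_1^{-1}\circ D$ satisfies
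$$E_i\subset\Delta_i\cup V_i\subset\inte B_i.$$

Fix $i$. The disk $E_i$ is isotopic rel collar to $D_i$, and so to $\Delta_i$ once the other components are forgotten. Take one of the arcs $\alpha_j$ with an end on $K_i$. Follow it from $K_i$ to a point $p$ so close to its other end that $p\notin B_i$ and every $g_t$ fixes $p$. Call this path $\alpha$. It misses $D_i$, so the homotopic path $g_1^{-1}(\alpha)$ misses $E_i$.

Apply Lemma~\ref{lem:ball} to the single disk $\Delta_i$, with $Q=S^n\setminus\inte B_i$. It gives an isotopy rel collar from $\Delta_i$ to $E_i$ supported in $B_i$. The $B_i$ are disjoint, so these isotopies combine to an isotopy rel collar from $\Delta$ to $E$. Thus $D=0$.

For the last assertion, apply this to the difference of two Brunnian classes.
\end{proof}

We use the following known results, where topological isotopies of $S^1\times D^{n-1}$ fix its boundary.

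\begin{theorem}\label{thm:input}
\leavevmode
\begin{enumerate}
\item (Budney--Gabai \cite[Theorem 1.1 and its proof]{BG2}.) The barbell diffeomorphisms $\delta_k$, $k\ge4$, are linearly independent in $\pi_0\mathrm{Homeo}_\partial(S^1\times D^3)$.
\item (Hatcher--Wagoner \cite{HW}, Hatcher \cite[\S4]{Hat}.) For $n\ge5$, some element of $\Diff_\partial(S^1\times D^{n-1})$ is not topologically isotopic to the identity.
\end{enumerate}
\end{theorem}

For (2), the diffeomorphisms representing the subgroup $(\Z/2)^\infty$ in \cite[Theorem 4.1]{Hat} are topologically non-trivial on the torus $T^n$, $n\ge5$, and its generators are supported in embedded copies of $S^1\times D^{n-1}$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose $f\in\Diff_\partial(X_1)$ has $[f]=0$ in $\T_1^{\Top}$. After adding a collar to $X_1$, we can isotope $f$ topologically to fix $\{0\}\times D^{n-1}$ pointwise. Cutting along this disk and applying the Alexander trick shows that $f$ is topologically isotopic to the identity.

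By Theorem~\ref{thm:input}, we can therefore choose $f$ with $[f]\ne0$ in $\T_1^{\Top}$. When $n=4$ we take $f=\delta_4$, and then $[f]$ has infinite order.

Consider the composite
$$\beta\colon\bigoplus_{k\ge1}\T_1\xrightarrow{\ \sum b_k\ }\Br_2\xrightarrow{\ b_1\ }\Br_3\xrightarrow{\ b_1\ }\cdots\xrightarrow{\ b_1\ }\Br_m.$$
It is defined compatibly in both categories. Since $\Lo^{\Top}=0$, Proposition~\ref{prop:main} shows that it is injective in $\Top$.

Let $D^{(k)}\in\Br_m^{\Diff}$ be the image of $[f]$ placed in the $k$th summand. These collections are smoothly Brunnian and homotopically standard, and they have distinct images in $\Br_m^{\Top}$. For $n=4$ their images are linearly independent, so they generate a subgroup $\bigoplus_{k\ge1}\Z$ that injects into $\Br_m^{\Top}$. Proposition~\ref{prop:top} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

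There is nothing to prove for $m=1$, so let $m\ge2$. Let $D=[a]\in\T_m$, and suppose that $D_i$ is isotopic to $\Delta_i$ rel a collar of $U_m$. We claim that $D=e_iD$.

The element $e_ia$ has a representative supported off $\Delta_i$. Applying its inverse to $D$ preserves the hypothesis on $D_i$ and replaces $D$ by $D-e_iD$. So we may assume $e_iD=0$, and we must show that $D=0$.

Choose an isotopy $g_t$ rel collar such that $E=g_1\circ D$ has $E_i=\Delta_i$. Let $Q$ be a regular neighbourhood of $\Delta_i$ that misses the other disks of $E$ and of $\Delta$. Take an arc $\alpha_j$ with an end on $K_i$. Follow it from its other end to a point $p\in\inte Q$ so close to $K_i$ that every $g_t$ fixes $p$. This path $\alpha$ misses $D$, so $g_1(\alpha)$ misses $E$.

Since $e_iD=0$, the disks $E_k$ with $k\ne i$ form a standard collection. By Lemma~\ref{lem:ball}, they can be isotoped rel collar to the $\Delta_k$ while fixing $Q$. Hence $D=0$, which proves the claim.

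If $D$ is Brunnian and one of its disks is standard in this sense, the claim gives $D=e_iD=0$. If $D,D'\in\T_m$ have isotopic $i$th disks for every $i$, then every disk of $D-D'$ is standard in this sense. The claim then gives $D-D'=e_1\cdots e_m(D-D')=0$. \qed

\end{document}
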